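# Raising the LHC gluino mass bound for radiative decays with an analytic $M_{T2}$ acceptance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The published limits on a gluino that decays promptly to a gluon and a neutralino come from the 8 TeV run of the LHC. They reach 1.25 TeV for a light neutralino and 750 GeV for a degenerate spectrum. We prove a closed-form lower bound on the Born-level $M_{T2}$ acceptance of this decay, so that it can be constrained without generating events. We apply the bound to 137 fb$^{-1}$ of CMS data, with a selection efficiency of 0.65 based on official cut flows. The limit for a massless neutralino rises to 2.05 TeV, and a 1.8 TeV gluino is excluded for neutralino masses up to 800 GeV. For a degenerate spectrum we do not improve on the best known limits.

## 1 Introduction and Motivation

Gluino mass limits are usually quoted for three-body decays, such as $\tilde g\to q\bar q\tilde\chi_1^0$, for which they now reach 2.3 TeV [1]. The gluino also has the loop-induced mode $\tilde g\to g\tilde\chi_1^0$ [2]. This mode gives fewer and harder jets, so the three-body limits do not apply to it directly.

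Chalons and Sengupta [3,4] recast three 8 TeV searches in the simplified model with $\mathrm{BR}(\tilde g\to g\tilde\chi^0_1)=100\%$. They obtained an exclusion contour in the gluino–neutralino mass plane, which reaches 750 GeV on the diagonal. In the same model ATLAS excluded gluinos below 1.25 TeV for a massless neutralino, and neutralinos below 550 GeV for an 850 GeV gluino [5].

We know of no published 13 TeV contour for the prompt radiative decay. The nearest results are of two kinds. First, the limits on $\tilde q\to q\tilde\chi_1^0$ extend to 1.85 TeV [1], and squark results can be reused for gluinos by assuming equal efficiencies, as in SModelS [6]. Second, nearly degenerate gluinos have been constrained with 13 TeV data in analyses that do not single out the radiative mode [1,7,8,9].

In this work we bound the gluino acceptance directly. We use the stransverse mass $M_{T2}$ [10] and build on Tovey's observation that the related contransverse mass is invariant under equal and opposite boosts [11]. The *distribution* of $M_{T2}$ nevertheless depends on the gluino boost, because the jets also carry longitudinal momentum. Boost-independent distributions are known for doubly projected variables [12,13], but the searches do not cut on those. The new step is an inequality that controls the boost dependence of $M_{T2}$ itself.

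## 2 Kinematics of the radiative gluino decay

We take decoupled squarks and a prompt decay. Let $m$ and $m_\chi$ be the gluino and neutralino masses, and $\sigma(m)$ the pair production cross section. The gluon has energy $M_\Delta/2$ in the gluino rest frame, where
$$M_\Delta=\frac{m^2-m_\chi^2}{m}.$$

We will show that at Born level, for $m\ge1.2$ TeV at $\sqrt s=13$ TeV and any threshold $X<M_\Delta$,
$$\sigma(M_{T2}>X)\ \ge\ 0.9\,\sigma(m)\,L(X/M_\Delta), \tag{1}$$
where
$$L(\xi)=L_0+\frac{L_0^2}{4\arccos\xi},\qquad L_0=\frac12\left[\arccos\xi-\frac{\xi(1+2\xi^2)\sqrt{1-\xi^2}}{3}\right]. \tag{2}$$
The only information needed about the parton densities is how fast $\sigma(m)$ falls with $m$.

**Isotropy.** The decay proceeds through the chromomagnetic operators $\overline{\tilde\chi^0_1}\sigma^{\mu\nu}P_{L,R}\,\tilde g^aG^a_{\mu\nu}$ [2]. Both fermions are Majorana particles, so the two operators are hermitian conjugates and the two gluon helicities are emitted at equal rates. Absorptive parts of the loop do not change this if CP is conserved.

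For a gluon emitted along the unit vector $\mathbf a$, the two helicities have decay matrices proportional to $1\pm\boldsymbol\sigma\cdot\mathbf a$. Their sum is proportional to the identity. The two gluino decays are therefore isotropic and independent, whatever the spin correlations in production. This property of Majorana decays is known [14].

At Born level the gluinos have opposite transverse momenta, which we take along the $x$ axis. They share a transverse mass $m_T=\gamma m$, with $\gamma=(1-\beta^2)^{-1/2}$. Longitudinal boosts do not change transverse momenta, so the gluons have
$$\mathbf p_1=\frac{M_\Delta}{2}\big(\gamma(a_x+\beta),\,a_y\big),\qquad \mathbf p_2=\frac{M_\Delta}{2}\big(\gamma(b_x-\beta),\,b_y\big), \tag{3}$$
with $\mathbf a$ and $\mathbf b$ independent and uniform on the unit sphere. For two massless jets, a massless trial particle and no other recoil [15],
$$M_{T2}^2=2\big(|\mathbf p_1||\mathbf p_2|+\mathbf p_1\cdot\mathbf p_2\big). \tag{4}$$

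**Dependence on the boost.** Let $P_\gamma$ denote probabilities at fixed $\gamma$. For every set $B$ of values of $M_{T2}$,
$$P_\gamma(B)\ \ge\ \kappa\,P_1(B),\qquad \kappa=\frac12\left(1+\frac1\gamma\right). \tag{5}$$

To prove this, parametrise the unit disc by
$$a_x+\beta=r_1(\cos\phi_1+\beta),\qquad a_y=r_1\sin\phi_1,\qquad 0<r_1<1.$$
Do the same for $\mathbf b$, with $(r_2,\phi_2)$ and $\beta\to-\beta$. Then
$$|\mathbf p_1|=\tfrac12M_\Delta\gamma r_1(1+\beta\cos\phi_1),\qquad |\mathbf p_2|=\tfrac12M_\Delta\gamma r_2(1-\beta\cos\phi_2).$$
On substituting into Eq. (4), $\beta$ cancels:
$$M_{T2}^2=M_\Delta^2\,r_1r_2\cos^2(\delta/2),\qquad \delta=\phi_1-\phi_2 . \tag{6}$$

The pair $(a_x,a_y)$ has density $(2\pi)^{-1}(1-a_x^2-a_y^2)^{-1/2}$, and the Jacobian of the parametrisation is $r(1+\beta\cos\phi)$. With
$$\lambda=\frac{2r}{1+r}\in(0,1),\qquad D=1-(1-\lambda)\beta^2,$$
one finds $1-a_x^2-a_y^2=(1-r^2)(D+\lambda\beta\cos\phi)$. The density of $(r,\phi)$ is thus
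$$\frac{r}{2\pi\sqrt{1-r^2}}\;w_\beta(r,\phi),\qquad w_\beta=\frac{1+\beta\cos\phi}{\sqrt{D+\lambda\beta\cos\phi}} .$$

It follows that the density of $(r_1,r_2,\delta)$ is its value at rest multiplied by
$$W=\big\langle w_\beta(r_1,\phi+\delta)\,w_{-\beta}(r_2,\phi)\big\rangle_\phi ,$$
where the brackets denote the average over $\phi$. We bound $W$ using the standard integral
$$\langle\ln(A+C\cos\phi)\rangle_\phi=\ln\frac{A+\sqrt{A^2-C^2}}{2},\qquad A>|C|.$$

For the numerator of $w$ it gives $\langle\ln(1\pm\beta\cos\phi)\rangle_\phi=\ln\kappa$. For the denominator, $D\le1$ and
$$0<D^2-\lambda^2\beta^2=(1-\beta^2)\big[1-(1-\lambda)^2\beta^2\big]\le\gamma^{-2},$$
so $\langle\ln(D\pm\lambda\beta\cos\phi)\rangle_\phi\le\ln\kappa$. Hence $\langle\ln w_{\pm\beta}\rangle_\phi\ge\frac12\ln\kappa$ for every $r$.

Jensen's inequality now gives $W\ge\kappa$ for all $(r_1,r_2,\delta)$. By Eq. (6), $M_{T2}$ depends only on these three variables, which proves Eq. (5).

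**The spectrum at rest.** At $\gamma=1$ we have $r_i=\sqrt{1-z_i^2}$, with $z_i$ uniform on $[0,1]$. We may also replace $\delta/2$ by an angle $\psi$ that is uniform on $[0,\pi/2]$.

The condition $M_{T2}>\xi M_\Delta$ requires $\psi<\psi_0=\arccos\xi$ and $r_1r_2>\xi^2/\cos^2\psi$. Setting $k^2=1-\xi^4/\cos^4\psi$ and integrating over $z_2$, we obtain
$$P_1(M_{T2}>\xi M_\Delta)=\frac2\pi\int_0^{\psi_0}d\psi\int_0^k dz\,\sqrt{\frac{k^2-z^2}{1-z^2}}\ \ge\ \int_0^{\psi_0}d\psi\left(\frac{k^2}{2}+\frac{k^4}{16}\right),$$
where we used $(1-z^2)^{-1/2}\ge1+z^2/2$.

The first term integrates to $L_0$, since $\int_0^{\psi_0}\cos^{-4}\psi\,d\psi=\tan\psi_0+\frac13\tan^3\psi_0$. By the Cauchy–Schwarz inequality, the second is at least $(2L_0)^2/(16\psi_0)$. Therefore
$$P_1(M_{T2}>\xi M_\Delta)\ \ge\ L(\xi). \tag{7}$$

**The average boost.** Let $y_1,y_2$ be the gluino rapidities, and define $v=\tanh^2\frac{y_1-y_2}{2}$ and $x=m^2/m_T^2$. Up to constant factors, the Born matrix elements [16] are
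$$|\mathcal M_{gg}|^2\propto(3+v)\left[\frac{1+v}{1-v}+2x(1-x)\right],\qquad |\mathcal M_{q\bar q}|^2\propto 2-(1-v)(1-x).$$

Choose $m_T$ as the renormalisation and factorisation scale. At fixed $(m_T,y_1,y_2)$, the parton momenta, the parton densities and $\alpha_s$ are then independent of $m$. The cross section $d\sigma/dm_T^2\,dy_1dy_2$ depends on $m$ only through $x$.

Compare gluinos of mass $m$ and $tm$, with $t>1$, at the same phase-space point with $m_T>tm$. The $q\bar q$ matrix element increases with $x$, so it is smaller for the lighter gluino. The $gg$ matrix element is at most $3/2$ times larger for the lighter gluino, because $0\le2x(1-x)\le\frac12$ and $(1+v)/(1-v)\ge1$. The region $m_T>tm$ is the whole phase space of the heavier gluino, so integration gives
$$P(\gamma>t)\ \le\ \frac32\,\frac{\sigma(tm)}{\sigma(m)} .$$

If $\sigma(tm)\le t^{-p}\sigma(m)$ for all $t\ge1$, then
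$$1-\langle1/\gamma\rangle=\int_0^1P(\gamma>1/\tau)\,d\tau\le\frac{3}{2(p+1)},\qquad\text{so}\qquad \langle\kappa\rangle\ge1-\frac{3}{4(p+1)} . \tag{8}$$

We normalise to the approximate NNLO+NNLL cross sections [17] and, as usual, treat the $K$-factor as constant. Their logarithmic slope $-d\ln\sigma/d\ln m$ is about 7.8 at 1.2 TeV and grows with the mass. Taking $p=7$ gives $\langle\kappa\rangle\ge29/32>0.9$. The slope matters little, since $p=5$ would still give 0.875. Equations (5), (7) and (8) together establish Eq. (1).

## 3 Gluino mass limits at 13 TeV using the radiative decay

The CMS $M_{T2}$ search [7] provides two inclusive regions that require at least two jets and impose no upper limit on their number. Table 1 lists them.

| Region | $H_T$ [GeV] | $M_{T2}$ [GeV] | Background | Data | $N_{95}$ | $X$ [GeV] |
|---|---|---|---|---|---|---|
| 2j loose | $>1200$ | $>1200$ | $37\pm14$ | 41 | 27.2 | 1200 |
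| 2j tight | $>1500$ | $>1400$ | $10.7^{+4.2}_{-4.1}$ | 13 | 12.3 | 1500 |

*Table 1: Signal regions from Table 6 of Ref. [7]. $N_{95}$ is the observed 95% CL limit on the number of signal events, including a 15% signal uncertainty. The last column is the threshold that we use.*

By Eq. (4), $H_T=|\mathbf p_1|+|\mathbf p_2|\ge2\sqrt{|\mathbf p_1||\mathbf p_2|}\ge M_{T2}$. A Born-level event with $M_{T2}>X$ therefore passes both kinematic cuts of the region.

Let $\epsilon$ be the ratio of the reconstructed yield to the number of such Born-level events. It accounts for vetoes, angular cuts, QCD radiation and detector response. Equation (1) gives
$$N_{\rm sig}\ \ge\ N_{\min}=137\ \mathrm{fb}^{-1}\times0.9\,\epsilon\,\sigma(m)\,L(X/M_\Delta). \tag{9}$$

**The efficiency.** We do not derive $\epsilon$. We base it on the cut flows published with the companion CMS search [8], which has similar vetoes and tighter angular cuts. The fractions of events that survive all steps after the missing-momentum cut are:

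- $67.8/88.1=0.77$ for squarks with masses $(1400,200)$ GeV, which give two quark jets;
- $52.1/77.1=0.68$ for gluinos with masses $(1300,100)$ GeV, which give four quark jets.

We found no official cut flow for gluon jets. The second sample is a reasonable substitute, since four quarks carry nearly the same total colour charge as two gluons ($4C_F=16/3$ against $2C_A=6$). We adopt $\epsilon=0.65$, below both values.

**A check against CMS simulation.** The same cut flows test whether a Born-level bound survives radiation and reconstruction. Equation (3) also holds for squarks, and it implies
$$|\mathbf p_1+\mathbf p_2|\ge\tfrac12M_\Delta|(\mathbf a+\mathbf b)_T| .$$
The vector $\mathbf a+\mathbf b$ is isotropic, and its length $\ell$ has density $\ell/2$ on $[0,2]$. The probability that the missing transverse momentum exceeds $\xi M_\Delta$ is therefore at least
$$F(\xi)=\frac12\int_{2\xi}^2\sqrt{\ell^2-4\xi^2}\,d\ell=\sqrt{1-\xi^2}-\xi^2\,\mathrm{arccosh}\frac1\xi .$$

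| $(m_{\tilde q},m_\chi)$ [GeV] | $\xi$ | $F(\xi)$ | CMS |
|---|---|---|---|
| (1400, 200) | 0.219 | 0.870 | 0.881 [8] |
| (1000, 100) | 0.303 | 0.782 | 0.800 [18] |
| (700, 400) | 0.636 | 0.357 | 0.438 [18] |
| (1000, 800) | 0.833 | 0.121 | 0.313 [8] |

*Table 2: The bound $F$ and the official cumulative efficiencies after the cut $H_T^{\rm miss}>300$ GeV.*

The bound holds at all four points of Table 2. It is within about 2% of the official value for light neutralinos, and becomes conservative near the kinematic endpoint. This check concerns the missing momentum, so it supports the approximation without fixing $\epsilon$ for $M_{T2}$.

**Results.** We use a single region at each mass point: the tight one if $M_\Delta>1.85$ TeV, and the loose one otherwise. A point is excluded when $N_{\min}>N_{95}$. Table 3 gives the resulting contour. Each entry follows from Eqs. (2) and (9) by direct substitution.

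| $m$ [GeV] | $\sigma$ [fb] | $m_\chi$ excluded up to [GeV] | Region | $X/M_\Delta$ | $L$ | $N_{\min}$ |
|---|---|---|---|---|---|---|
| 1400 | 28.4 | 460 | loose | 0.961 | 0.0142 | 32.4 |
| 1500 | 15.7 | 590 | loose | 0.946 | 0.0226 | 28.4 |
| 1600 | 8.87 | 690 | loose | 0.921 | 0.0395 | 28.1 |
| 1700 | 5.07 | 760 | loose | 0.882 | 0.0705 | 28.6 |
| 1800 | 2.93 | 800 | loose | 0.831 | 0.1170 | 27.5 |
| 1900 | 1.71 | 750 | loose | 0.748 | 0.1995 | 27.3 |
| 2000 | 1.01 | 470 | tight | 0.794 | 0.1530 | 12.4 |
| 2050 | 0.776 | 300 | tight | 0.748 | 0.1999 | 12.4 |

*Table 3: Exclusion at 95% CL for $\mathrm{BR}(\tilde g\to g\tilde\chi_1^0)=100\%$ and $\epsilon=0.65$, with central cross sections from Ref. [17]. For a smaller branching ratio, multiply $N_{\min}$ by its square.*

Every row lies outside the 8 TeV exclusions. For a massless neutralino the new region joins the old one, since at $m=1.25$ TeV we have $L=0.0147$ and $\sigma>52$ fb, so that $N_{\min}>60$. Combining with Ref. [5] gives
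$$m_{\tilde g}>2.05\ \mathrm{TeV}\qquad(m_\chi=0,\ 95\%\ \mathrm{CL}).$$
This also exceeds the 1.85 TeV obtained by applying the squark contour to gluinos at equal masses.

The limit depends only weakly on $\epsilon$. Suppose that $\epsilon$ is only 0.5, and that all jet momenta are also lowered by 5%, which amounts to $M_\Delta\to0.95M_\Delta$. A 1.9 TeV gluino with a massless neutralino then has $X/M_\Delta=0.665$ and $L=0.287$ in the loose region. This gives $N_{\min}=30$, so it is still excluded. The first rows of Table 3 lie close to the endpoint and are more sensitive to such a shift.

**Compressed spectra.** Equation (9) gives no constraint for $M_\Delta<1.2$ TeV. It therefore misses the small splittings $\Delta M=m-m_\chi$ for which the radiative mode most easily dominates in the MSSM [4].

When $\Delta M$ is a few GeV, the decay mode hardly matters. The visible decay products have energy at most $\Delta M$ in the gluino rest frame, so their transverse momentum is below $2\gamma\Delta M$, typically under the jet thresholds. The 13 TeV limits on nearly degenerate gluinos, roughly 1.0–1.2 TeV [1,7,8,9], then supersede the 750 GeV of Ref. [3]. That gain is due to those analyses, and we do not improve on it.

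## 4 Conclusion

We have shown that, at Born level, a transverse boost of the gluinos can reduce any part of the $M_{T2}$ spectrum by at most a factor $(1+m/m_T)/2$. The mass dependence of the total cross section keeps the average of this factor above 0.9. Together these give a closed-form lower bound on the acceptance of the radiative decay.

With CMS data and a selection efficiency of 0.65, the limit for a massless neutralino rises from 1.25 TeV to 2.05 TeV. The excluded region reaches neutralino masses of 800 GeV. To our knowledge these are the strongest limits reported for the prompt radiative decay at large mass splitting.

The kinematic inequalities are proved, while the efficiency is an input inferred from related CMS samples. A simulated multi-bin recast should extend the contour further, and it is needed to cover the band of small and intermediate splittings.
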